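\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\He}{\mathbb H}
\newcommand{\Sp}{\widehat{\mathbb H}}
\newcommand{\Ha}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\spl}{\rightsquigarrow}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\title{Removable sets for bounded and H\"older continuous quasiregular mappings in the Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha\in[0,1)$, and let $Q=2n+2$ be the Hausdorff dimension of the Heisenberg group $\He^n$. We prove that a compact set $E\subset\He^n$ is removable for $\alpha$-H\"older continuous quasiregular mappings if and only if $\dim(E)\le Q\alpha$. The case $\alpha=0$ solves the Painlev\'e problem in this setting: the removable sets for bounded quasiregular mappings are exactly those of dimension zero. In particular, there are nonremovable Cantor sets of arbitrarily small dimension. The main tool is a family of contact branched covers of the sphere, obtained by gluing sheets along thin slits, which trade one pole for many weaker ones with a bounded loss of volume.
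\end{abstract}

\section{Introduction}

Let $\alpha\in[0,1)$. We call a mapping $f$ between metric spaces $\alpha$-H\"older continuous when
\begin{equation}\label{holder}
d(f(p),f(q))\le C\,d(p,q)^\alpha
\end{equation}
for all $p\ne q$. For $\alpha=0$ this means that $f$ is bounded. The Painlev\'e problem asks for a geometric description of the compact sets across which all bounded analytic functions extend. Its counterpart for $\alpha>0$ was solved by Dol\v zenko \cite{Do}: the removable sets are the null sets of the Hausdorff measure $\Ha^{1+\alpha}$.

For $K$-quasiregular mappings of the plane the critical index becomes
\begin{equation}\label{planar}
2\alpha+\frac{2(1-\alpha)}{K+1}.
\end{equation}
Null sets in this dimension are removable, and the index cannot be increased; see \cite{A,ACMOU} for $\alpha=0$ and \cite{C,CU} for $\alpha>0$. In higher dimensional Euclidean spaces, Koskela and Martio \cite{KM} gave sufficient conditions in the H\"older case. Iwaniec and Martin \cite{IM} and Iwaniec \cite{I} proved that sets whose dimension is small in terms of $K$ are removable for bounded mappings. In the opposite direction, Rickman \cite{R} found nonremovable Cantor sets of arbitrarily small dimension in $\R^3$.

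We study these questions in the Heisenberg group $\He=\He^n$, $n\ge1$. This is $\R^n\times\R^n\times\R$ with the product and the contact form
$$(x,y,t)(x',y',t')=\big(x+x',\,y+y',\,t+t'+\tfrac12(y\cdot x'-x\cdot y')\big),$$
$$\theta=dt+\tfrac12(x\cdot dy-y\cdot dx).$$
We write $z=x+iy$ and $\delta_r(z,t)=(rz,r^2t)$. All metric notions refer to the Kor\'anyi distance $d(p,q)=\|p^{-1}q\|$, where $\|(z,t)\|^4=|z|^4+16t^2$. It is comparable to the Carnot--Carath\'eodory distance, and $\dim(\He)=Q=2n+2$.

Let $\Omega\subset\He$ be open, and let $\nabla$ denote the horizontal gradient. A mapping $f:\Omega\to\He$ belongs to $W^{1,Q}_{loc}$ if the functions $d(w,f)$, $w\in\He$, are locally integrable and their weak horizontal gradients have a common majorant in $L^Q_{loc}$. Such a mapping has an approximate Pansu differential almost everywhere. We denote its determinant by $J_f$ and the norm of its horizontal part by $|Df|$; then $|\nabla d(w,f)|\le|Df|$. A continuous $f\in W^{1,Q}_{loc}$ is \emph{$K$-quasiregular}, $K\ge1$, if
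\begin{equation}\label{qr}
|Df|^Q\le K\,J_f\qquad\text{almost everywhere,}
\end{equation}
and \emph{quasiregular} if this holds for some $K$. The theory of these mappings was begun by Heinonen and Holopainen \cite{HH}. We use three of its basic facts \cite{D,V}. Any $W^{1,Q}_{loc}$ solution of \eqref{qr} has a continuous representative. A quasiregular mapping is Pansu differentiable almost everywhere. A nonconstant quasiregular mapping of a domain is open.

A compact set $E\subset\He$ is \emph{removable for $\alpha$-H\"older continuous quasiregular mappings} if, for every open $\Omega\supset E$, each quasiregular $f:\Omega\setminus E\to\He$ satisfying \eqref{holder} has a quasiregular extension to $\Omega$. To our knowledge, the removability theorems available so far in $\He$ concern sets of zero $Q$-capacity (see \cite{MV}), and neither the theorem of Iwaniec and Martin nor Rickman's example had a counterpart. Our result identifies all the removable sets.

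\begin{thm}\label{main}
Let $n\ge1$ and $\alpha\in[0,1)$. A compact set $E\subset\He^n$ is removable for $\alpha$-H\"older continuous quasiregular mappings if and only if
$$\dim(E)\le Q\alpha .$$
In particular, $E$ is removable for bounded quasiregular mappings if and only if $\dim(E)=0$.
\end{thm}

\noindent
Both implications are proved in a more precise form. For a fixed $K$, the null sets in dimension $Q\alpha+c(n)(1-\alpha)/K$ are removable (Theorem \ref{removable}); this index has the same shape as \eqref{planar}. Conversely, \emph{every} compact set of dimension larger than $Q\alpha$ carries the singularities of some mapping (Theorem \ref{nonremovable}). We do not determine the exact critical dimension for a given $K$.

Let us explain where the difficulty lies. Planar examples are Cauchy transforms composed with quasiconformal mappings, and there is no such factorization in $\He$. In Euclidean space one can place inversions in nested balls, as in the weakly quasiregular examples of Iwaniec and Martin \cite{IM} and of Hencl and Zhang \cite{HZ}. That method uses the fact that a sense-preserving inversion agrees on its sphere with a sense-reversing isometry. When $n$ is odd, no Lipschitz mapping of $\He^n$ reverses the orientation \cite{BLP}. Moreover, every piece of the construction must respect the contact structure.

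We start from the Kor\'anyi inversion and replace its pole by $N$ new poles, each weaker by a factor $C_0N^{-1/Q}$, with $C_0$ independent of $N$. For this we cut a ball into $N$ pieces and put each piece on its own sheet. The sheets are glued along slits, as for a Riemann surface. Each slit is bounded by a standard contact sphere, which guarantees that the resulting cover is again the standard sphere. The slits also have to be thin, and we achieve this by cutting first in the variables $x$ and then in the variables $y$. The local model is a contact winding map, as in \cite{HH,FLP}. We make the cover conformal near its poles by contact flows, as is done for the conformal traps of \cite{BFP,FLP}.

Repeating the replacement drives the poles into a Cantor subset of $E$. As in the planar constructions \cite{U,CU}, the contraction ratios vary from branch to branch, so that a power of the image radius follows the mass, and the H\"older exponent comes from comparing the radii in the source and in the target.

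Removability rests on an estimate below the natural exponent $Q$. We obtain it by Lipschitz truncation, following Lewis \cite{L} and Faraco and Zhong \cite{FZ}. Contact mappings cannot be multiplied by cutoff functions, so we truncate by mollifying at a variable scale. Mollification at a fixed scale is used in \cite{KMX} to pull back differential forms.

We write $A\lesssim B$ for $A\le CB$, and $C$ may change from line to line. Lebesgue measure is denoted by $|\cdot|$. Balls $B(p,r)$ are open, $\lambda B(p,r)=B(p,\lambda r)$ and $\B=B(0,1)$. A \emph{similarity} of ratio $r$ is a map $p\mapsto q\,\delta_r(p)$. An identity holds \emph{near} a set if it holds on a neighbourhood of it.

Section \ref{basic} contains the construction of the branched covers. In Section \ref{exponent} we iterate it inside a given set and estimate the H\"older exponent of the limit. Section \ref{integrability} deals with removability, and Theorem \ref{main} is deduced in Section \ref{final}.

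\section{The basic construction}\label{basic}

We identify $\Sp=\He\cup\{\infty\}$ with the unit sphere of $\C^{n+1}$ through the Cayley transform
$$\zeta=\Big(\frac{2z}{1+v},\,\frac{1-v}{1+v}\Big),\qquad v=|z|^2-4it .$$
The form $\theta_0=\operatorname{Im}(\bar\zeta\cdot d\zeta)$ is a positive multiple of $\theta$ on $\He$. \emph{Contactomorphisms} and \emph{contact embeddings} will always be smooth and will multiply $\theta_0$ by a positive function. The M\"obius group $PU(n+1,1)$ is connected and acts doubly transitively on $\Sp$ by conformal contactomorphisms. It contains the similarities and the inversion $\iota:\zeta_{n+1}\mapsto-\zeta_{n+1}$, which satisfies
$$\iota\circ\iota=\id,\qquad\|\iota(p)\|=1/\|p\|,\qquad\iota\circ\delta_r=\delta_{1/r}\circ\iota .$$

Let $\Sigma=\{\zeta_{n+1}=0\}=\{|z|=1,\ t=0\}$. Define $W:\Sp\to\Sp$ by
$$W=\widetilde W/|\widetilde W|,\qquad\widetilde W(\zeta',re^{i\vartheta})=(\zeta',2^{-1/2}re^{2i\vartheta}).$$
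Then $W$ is the identity on $\Sigma$ and a double cover of $\Sp\setminus\Sigma$. Outside $\Sigma$ we have $W^*\theta_0=|\widetilde W|^{-2}\theta_0$, and the derivative of $W$ is bounded. In particular $W$ takes horizontal curves to horizontal curves, and increases their length by at most a constant factor.

We call a mapping \emph{admissible} if near each point it has the form $\Psi\circ W\circ\Phi$, with $\Phi,\Psi$ local contactomorphisms. Local contactomorphisms are admissible. Near any compact subset of $\He$ on which it omits $\infty$, an admissible mapping is locally Lipschitz and quasiregular. Our aim in this section is the following statement.

\begin{thm}\label{block}
There is $C_0=C_0(n)$ with the following property. Let $k\ge0$ be an integer, let $N=2^{kQ}$, and let $S_1,\dots,S_N$ be similarities such that the sets $S_j(\overline\B)$ are pairwise disjoint and contained in $\B$. Then there are similarities $T_1,\dots,T_N$ of ratio $C_02^{-k}$ and an admissible mapping $F:\Sp\to\Sp$ such that
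\begin{enumerate}
\item[(a)] $F=\iota$ near $\Sp\setminus\B$;
\item[(b)] $F=T_j\circ\iota\circ S_j^{-1}$ near $S_j(\overline\B)$, for each $j$;
\item[(c)] $F^{-1}(\infty)=\{S_1(0),\dots,S_N(0)\}$.
\end{enumerate}
\end{thm}

Recall that a contact vector field $X$ is determined by its Hamiltonian $H=\theta_0(X)$, which is an arbitrary smooth function. At a zero of $H$, the vector $X$ is horizontal and $d\theta_0(X,\cdot)=-dH$ on the horizontal space. Multiplying Hamiltonians by cutoff functions gives the usual \emph{extension principle}. Let $\sigma^u$, $0\le u\le1$, be a piecewise smooth family of contact embeddings into $\Sp$ of a $(2n+1)$-dimensional contact manifold, and let $Z$ be a compact subset of that manifold. Then some contactomorphism $\Phi$ of $\Sp$ satisfies $\Phi\circ\sigma^0=\sigma^1$ near $Z$, and is the identity outside a prescribed neighbourhood of $\bigcup_u\sigma^u(Z)$.

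Our first lemma is a version of the contact disc theorem \cite[Section 2.6]{G}; we include the proof. A nonempty set $Z\subset\He$ is \emph{star-shaped} if $\delta_r(Z)\subset Z$ for $0\le r\le1$. We let $\mathcal A$ be the group of automorphisms $(z,t)\mapsto(Lz,\mu t)$, where $L$ is real linear, $\mu>0$ and $L^*d\theta=\mu\,d\theta$. It is connected, because the symplectic group is.

\begin{lemma}\label{discs}
Let $Z_0,\dots,Z_N\subset\He$ be compact and star-shaped, and let $\sigma_j,\tau_j$ be contact embeddings of a neighbourhood of $Z_j$ into $\Sp$. Assume that the sets $\sigma_j(Z_j)$ are pairwise disjoint, and that so are the sets $\tau_j(Z_j)$. Then there is a contactomorphism $\Phi$ of $\Sp$ with $\Phi\circ\tau_j=\sigma_j$ near $Z_j$ for every $j$.
\end{lemma}

\begin{proof}
Let $U_j$ be the $\epsilon$-neighbourhood of $Z_j$. It is star-shaped, and for small $\epsilon$ the hypotheses hold for $U_j$ in place of $Z_j$.

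We first join an arbitrary contact embedding $\sigma$ of $U_j$ to the inclusion. Moving $\sigma$ by a path of M\"obius maps, we may assume that $\sigma(0)=0$ and $\sigma(U_j)\subset\He$. Since $\sigma$ preserves the horizontal space at the origin, its $t$-component has no linear term in $z$. Hence $\delta_{1/r}\circ\sigma\circ\delta_r$ depends smoothly on $r\in[0,1]$. For $r=0$ it is a contact map $(z,t)\mapsto(Lz,\mu t+q(z))$, with $\mu>0$ and $q$ a quadratic form. This map pulls $\theta$ back to $\mu\theta$. Taking the exterior derivative gives $L^*d\theta=\mu\,d\theta$, and then $q=0$. So the map lies in $\mathcal A$ and can be joined to the identity.

Thus there are paths $\sigma_j^u$ from $\tau_j$ to $\sigma_j$. By general position, after composing them with suitable unitary maps depending on $u$, the points $\sigma_0^u(0),\dots,\sigma_N^u(0)$ are distinct for each $u$. For small $\lambda$ the sets $\sigma_j^u(\delta_\lambda U_j)$ are then disjoint for each $u$. Now follow $\tau_j\circ\delta_r$ from $r=1$ to $r=\lambda$, then $\sigma_j^u\circ\delta_\lambda$, and finally $\sigma_j\circ\delta_r$ from $r=\lambda$ to $r=1$. This is a family of contact embeddings of the disjoint union of the $U_j$, and the extension principle applies.
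\end{proof}

To describe the slits we use the coordinate $s=t+\frac12x\cdot y$. Then $\theta=ds-y\cdot dx$ and $\delta_r(x,y,s)=(rx,ry,r^2s)$. Euclidean translations in $(x,s)$ are left translations, and so are the maps
\begin{equation}\label{shear}
(x,y,s)\mapsto(x,\,y+b,\,s+b\cdot x),\qquad b\in\R^n .
\end{equation}

\begin{lemma}\label{slit}
Let $\Pi\subset\R^{2n}$ be a product of compact intervals with $0\in\Pi$. Every neighbourhood of $\Pi$ contains a smooth convex body $D$, with $\Pi$ in its interior, that has the following property. For each $\kappa\in(0,1)$, the boundary of the disc
$$P=\{(x,y,s):\ (x,y)\in D,\ s=\kappa\,x\cdot y\}$$
is the image of $\Sigma$ under a contactomorphism of $\Sp$.
\end{lemma}

\begin{proof}
Write $\xi=(x,y)$. Take $D=\{\phi\le1\}$, where $\phi(\xi)=\sum_i\phi_i(\xi_i)$ and each $\phi_i\ge0$ is smooth and convex, vanishes exactly on the $i$-th interval, and is steep enough outside it. On the graph $s=\kappa\,x\cdot y$ we have
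$$\theta=\kappa\,x\cdot dy-(1-\kappa)\,y\cdot dx=d\theta(X,\cdot),\qquad X=\kappa\,x\cdot\partial_x+(1-\kappa)\,y\cdot\partial_y,$$
and $d\theta=\sum_i dx_i\wedge dy_i$. Convexity gives $\xi_i\phi_i'(\xi_i)\ge\phi_i(\xi_i)$, so $X\phi>0$ on $\partial D$. Therefore $\theta\wedge(d\theta)^{n-1}$ does not vanish on $\partial P$; that is, $\partial P$ is a contact submanifold. The same argument applies while we deform $\phi$ linearly to $|\xi|^2$ and $\kappa$ to $\frac12$. We obtain a smooth family $\Sigma_u$ of closed contact submanifolds that joins $\partial P$ to $\Sigma$.

Any such family is induced by an ambient contact isotopy \cite[Section 2.6]{G}. Indeed, let $\mathcal N_u$ be the $d\theta_0$-orthogonal complement of $T\Sigma_u\cap\ker\theta_0$ in $\ker\theta_0$. It is complementary to $T\Sigma_u$, so the velocity of $\Sigma_u$ is represented by a section $V_u$ of $\mathcal N_u$. Choose $H_u$ vanishing on $\Sigma_u$, with $dH_u=-d\theta_0(V_u,\cdot)$ on $\mathcal N_u$. The contact field of $H_u$ equals $V_u$ along $\Sigma_u$, and its flow carries $\Sigma_0$ to $\Sigma_u$.
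\end{proof}

\begin{proof}[Proof of Theorem \ref{block}]
{\bf Step 1. Splittings.} Let $A,A_1,\dots,A_N\subset\He$ be compact. We write $A\spl(A_1,\dots,A_N)$, and say that $A$ \emph{splits} into these sets, if the following holds. Given bounded open sets $V_j\supset A_j$, put $Z_0=A$ and $Z_j=\Sp\setminus V_j$. Then there are an admissible $g:\Sp\to\Sp$ and contactomorphisms $\sigma_0,\dots,\sigma_N$ of $\Sp$ such that
\begin{enumerate}
\item[(i)] $g\circ\sigma_j=\id$ near $Z_j$, for $0\le j\le N$;
\item[(ii)] the sets $\sigma_0(Z_0),\dots,\sigma_N(Z_N)$ are pairwise disjoint;
\item[(iii)] $g^{-1}(\infty)=\{\sigma_1(\infty),\dots,\sigma_N(\infty)\}$.
\end{enumerate}
It is enough to check this for arbitrarily small neighbourhoods $V_j$. The relation persists if $A$ is made smaller or the $A_j$ larger, and identity maps show that $A\spl(A)$. It is invariant under any contactomorphism $\Psi$ of $\Sp$ that fixes $\infty$: use $\Psi\circ g$ and $\sigma_j\circ\Psi^{-1}$. This includes the left translations. It is also invariant under $\mathcal A$, since by the extension principle an element of $\mathcal A$ agrees on any given ball with such a $\Psi$.

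Splittings can be composed. Suppose that $A\spl(A_1,\dots,A_N)$ and $A_1\spl(A_1',\dots,A_m')$. We claim that
$$A\spl(A_1',\dots,A_m',A_2,\dots,A_N).$$
Fix neighbourhoods of the sets on the right, and let $g',\sigma_l',Z_l'$ be the data of the second splitting. Replacing $g'$ by $g'\circ\sigma_0'$ and $\sigma_l'$ by $(\sigma_0')^{-1}\circ\sigma_l'$, we may assume that $\sigma_0'=\id$. Choose $V_1\supset A_1$ so small that $g'=\id$ near $\overline{V_1}$ and that $\overline{V_1}$ misses $\sigma_l'(Z_l')$ for all $l\ge1$. Let $g,\sigma_j$ be the data of the first splitting for $V_1,\dots,V_N$, normalized in the same way so that $\sigma_1=\id$. Then $g=\id$ near $\Sp\setminus V_1$, and $\sigma_j(Z_j)\subset V_1$ for $j\ne1$.

Both $g$ and $g'$ are the identity near $\partial V_1$. So the mapping equal to $g$ on $V_1$ and to $g'$ elsewhere is admissible. It satisfies (i)--(iii) with the contactomorphisms $\sigma_0,\sigma_1',\dots,\sigma_m',\sigma_2,\dots,\sigma_N$. This proves the claim.

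\medskip\noindent
{\bf Step 2. One cut.} By a \emph{box} we mean a translate in $(x,s)$ of
$$R=R(a,c)=\{|x_i|\le a_i,\ |y_i|\le1\ \text{for all }i,\ |s|\le c\}.$$
Let $b$ be zero or one of the coordinate vectors $e_i$ of $\R^n$, and let $R_\pm$ be boxes containing $R\cap\{\pm(s-b\cdot x)\ge0\}$. We claim that
\begin{equation}\label{cut}
R\spl(R_+,R_-).
\end{equation}
We may assume that $V_\pm$ are obtained from $R_\pm$ by replacing each defining interval by a slightly longer concentric open one.

The section $R\cap\{s=b\cdot x\}$ lies in $V_+\cap V_-$. It projects onto a product of intervals $\Pi\subset\R^{2n}$ containing $(0,b)$. We apply Lemma \ref{slit}, transported by \eqref{shear}. It gives a convex body $D$ around $\Pi$ and, with
$$\ell=s-b\cdot x-\kappa\,x\cdot(y-b),\qquad P=\{\ell=0,\ (x,y)\in D\},$$
a contactomorphism $\Psi$ of $\Sp$ such that $\Psi(\Sigma)=\partial P$. Take $D$ close to $\Pi$, and then $\kappa$ small. By compactness,
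\begin{equation}\label{thin}
P\subset V_+\cap V_-,\qquad R\cap\{\ell=0\}\subset P\setminus\partial P,\qquad R\cap\{\pm\ell\ge0\}\subset V_\pm .
\end{equation}

Put $g=\Psi\circ W$. This is a double cover of $\Sp\setminus\partial P$. A loop interchanges its sheets exactly when it links $\partial P$ an odd number of times, that is, when it crosses $P$ an odd number of times. Hence $g$ has two inverse branches $\sigma_+,\sigma_-$ on the connected set $\Sp\setminus P$. They have disjoint images, and each continues to the other across $P\setminus\partial P$. By the second inclusion in \eqref{thin}, there is therefore an inverse branch $\sigma_0$ near $R$ with
$$\sigma_0=\sigma_\pm\quad\text{where }\pm\ell>0.$$

The three branches are contact embeddings, defined near $R$ and near $\Sp\setminus V_\pm$ respectively. They satisfy (i) and (iii). For (ii), suppose that $\sigma_0(p)=\sigma_+(q)$ with $p\in R$ and $q\notin V_+$. Applying $g$ gives $p=q$, so $\ell(p)<0$ by \eqref{thin}. Then $\sigma_0(p)=\sigma_-(p)\ne\sigma_+(p)$, a contradiction. The case of $\sigma_-$ is symmetric.

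It remains to extend the branches to contactomorphisms of $\Sp$. The set $R$ is star-shaped. The set $\Sp\setminus V_\pm$ becomes a star-shaped compact subset of $\He$ after a translation followed by $\iota$. So Lemma \ref{discs}, with $N=0$, gives each of the three extensions, and \eqref{cut} follows.

\medskip\noindent
{\bf Step 3. Many cuts.} By \eqref{cut} with $b=0$, the box $R(a,c)$ splits into two translates of $R(a,c/2)$. If $a_i\ge c$, the choice $b=e_i$ splits it into two boxes in which $a_i$ is replaced by $(a_i+c)/2$. Indeed, $x_i\le c$ on one side of the cut and $x_i\ge-c$ on the other.

Let $\rho=2^{-k}$. Start from the box with $a_1=\dots=a_n=c=1$, which contains $\overline\B$. After $k$ rounds of cuts with $b=0$, all the pieces have $c=\rho$. Then $k$ rounds with $b=e_i$ give $a_i=\rho+2^{-k}(1-\rho)\le2\rho$. We do this for every $i$. In terms of the automorphism $\Lambda(x,y,t)=(\rho x,y,\rho t)$, we obtain for some $C=C(n)$ that
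\begin{equation}\label{half}
\overline\B\ \text{ splits into $2^{k(n+1)}$ left translates of }\ \Lambda\delta_C(\overline\B).
\end{equation}
The rotation $z\mapsto iz$ belongs to $\mathcal A$ and preserves $\overline\B$. Hence \eqref{half} also holds with $\Lambda'(x,y,t)=(x,\rho y,\rho t)$ in place of $\Lambda$. Apply $\Lambda\delta_C\in\mathcal A$ to this second splitting, and compose the result with \eqref{half}. Since $\Lambda\Lambda'=\delta_\rho$, we find that $\overline\B$ splits into $2^{2k(n+1)}=N$ closed balls of radius $C^22^{-k}$.

\medskip\noindent
{\bf Step 4. Placing the poles.} Let $C_0=2C^2$, and let $V_j=T_j(\B)$ be the concentric open balls of radius $C_02^{-k}$. Take $g,\sigma_j$ satisfying (i)--(iii). Note that $T_j\circ\iota$ maps $\overline\B$ onto $\Sp\setminus V_j$. So each of the families
$$\sigma_0,\ \sigma_1\circ T_1\circ\iota,\ \dots,\ \sigma_N\circ T_N\circ\iota\qquad\text{and}\qquad\iota,\ S_1,\ \dots,\ S_N$$
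takes $\overline\B$ to $N+1$ disjoint sets. Lemma \ref{discs} gives $\Phi$ with $\Phi\circ\iota=\sigma_0$ and $\Phi\circ S_j=\sigma_j\circ T_j\circ\iota$ near $\overline\B$. The mapping $F=g\circ\Phi$ satisfies (a), (b) and (c).
\end{proof}

\section{The limit mapping and its H\"older exponent}\label{exponent}

We now iterate Theorem \ref{block} inside a prescribed set.

\begin{thm}\label{nonremovable}
Let $\gamma\in(0,1)$, and let $E\subset\He$ be compact with $\dim(E)>Q\gamma$. There is a bounded, $\gamma$-H\"older continuous mapping $f:\He\to\He$ which is quasiregular on $\He\setminus E$, and whose restriction to $\He\setminus E$ has no quasiregular extension to $\He$.
\end{thm}

Fix $\nu$ with $Q\gamma<\nu<\dim(E)$. By Frostman's Lemma in compact metric spaces \cite[Chapter 8]{M}, $E$ supports a nonzero measure $\mu$ with $\mu(B(p,r))\lesssim r^\nu$. For a ball $B$ put $m(B)=\mu(\frac12B)$. After a translation we may assume that $m(\B)>0$.

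Let $M\ge8$ be a large number, to be chosen below. Fix a maximal $\frac1{2M}$-separated set $\{q_i\}$ in $\frac12\B$; it has at most $C(n)M^Q$ points. For a ball $B$, let $S_B$ be the similarity taking $\B$ onto $B$. We call the balls $S_B(B(q_i,1/M))$ the \emph{candidates} of $B$. Their closures lie in $B$.

\begin{lemma}\label{children}
There is $C_1=C_1(n)$ such that every ball $B$ with $m(B)>0$ has, for some integer $k\ge0$, a family of $2^{kQ}$ candidates $B'$ with disjoint closures, each satisfying
\begin{equation}\label{mass}
(C_02^{-k})^Q\le C_1\log M\ \frac{m(B')}{m(B)} .
\end{equation}
\end{lemma}

\begin{proof}
The balls $\frac12B'$, where $B'$ runs over all the candidates, cover $\frac12B$. The candidates can be sorted into $C(n)$ classes, each consisting of balls with disjoint closures. So in one class the values $m_1\ge m_2\ge\dots$ of $m(B')$ have sum $\gtrsim m(B)$. There are at most $C(n)M^Q$ of them, and comparison with the harmonic series gives an index $j$ with $j\,m_j\gtrsim m(B)/\log M$. Choose $k$ with $2^{kQ}\le j<2^{(k+1)Q}$, and keep the first $2^{kQ}$ balls of the class.
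\end{proof}

\begin{proof}[Proof of Theorem \ref{nonremovable}]
Choose $M$ so that $C_1\log M\le M^{\nu-Q\gamma}$. We call the balls given by Lemma \ref{children} the \emph{children} of $B$. Starting from $\B$, we get a tree whose balls of generation $l$ have radius $M^{-l}$. They all meet $E$. Hence the set $E_0$ of points lying in a ball of every generation is a totally disconnected compact subset of $E$. The \emph{shell} of $B$ is $\overline B$ minus the children of $B$.

In the coordinates given by $S_B$, there are only finitely many possible families of children. We apply Theorem \ref{block} once to each of them. For every $B$ this gives a mapping $F_B$, and for every child $B'$ a similarity $T_{B,B'}$, all taken from a fixed finite list. Put
$$T_\B=\id,\qquad T_{B'}=T_B\circ T_{B,B'} .$$
Define $f=\iota$ outside $\B$, and
$$f=T_B\circ F_B\circ S_B^{-1}\qquad\text{on the shell of }B .$$
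By (a) and (b) of Theorem \ref{block}, the two formulas that meet along $\partial B$ both equal $T_B\circ\iota\circ S_B^{-1}$ near $\partial B$. By (c), $f$ omits $\infty$. Similarities do not affect \eqref{qr}, and there are finitely many $F_B$. Hence $f$ is quasiregular on $\He\setminus E_0$.

Let $B$ be of generation $l$, and let $\rho_B$ be the ratio of $T_B$. Multiplying \eqref{mass} over the ancestors of $B$, we get
$$\rho_B^{\,Q}\le(C_1\log M)^l\,\frac{m(B)}{m(\B)}\lesssim(C_1\log M)^lM^{-l\nu}\le M^{-lQ\gamma}.$$
From here on constants may depend on $M$ and $\mu$, but not on $l$. Because the list is finite, the bound $\rho_B\lesssim M^{-l\gamma}$ has two consequences.

First, the local Lipschitz constant of $f$ on the shell of $B$ is $\lesssim M^{l(1-\gamma)}$. Outside $\B$ it is $\lesssim1$.

Second, the image of the shell and the points $T_{B'}(0)$ lie within distance $C\rho_B$ of $T_B(0)$. Summing a geometric series,
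\begin{equation}\label{osc}
d(f(p),T_B(0))\lesssim M^{-l\gamma}\qquad\text{for all }p\in\overline B\setminus E_0 .
\end{equation}
So $f$ is bounded and extends continuously to $E_0$, and \eqref{osc} holds on all of $\overline B$.

Next we check the H\"older condition. Distinct balls of generation $l$ are at distance at least $cM^{-l}$, for some $c>0$. Join two distinct points $p,q$ by a horizontal curve of length $\lambda\approx d(p,q)$. As $f$ is bounded, we may assume that $cM^{-l-1}\le\lambda<cM^{-l}$ for some $l\ge0$. The curve then meets the closure of at most one ball of generation $l$. Between its first and last points in that closure we use \eqref{osc}. The rest of the curve lies in shells of earlier generations or outside $\B$. Therefore
$$d(f(p),f(q))\lesssim M^{-l\gamma}+M^{l(1-\gamma)}\lambda\lesssim d(p,q)^\gamma .$$

Finally, suppose that $f|_{\He\setminus E}$ had a quasiregular extension to $\He$. It would equal $\iota$ outside a bounded set. So it would be nonconstant, hence open, and it would extend to a continuous open mapping from $\Sp$ into $\He$. Its image would be both compact and open in $\He$, which is impossible.
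\end{proof}

\section{The integrability of the differential}\label{integrability}

This section is devoted to the converse direction.

\begin{thm}\label{removable}
There is $c=c(n)\in(0,1)$ with the following property. Let $K\ge1$, $\alpha\in[0,1)$, and
$$\beta=Q\alpha+\varepsilon(1-\alpha),\qquad\varepsilon=c/K .$$
Let $\Omega\subset\He$ be open, and let $E\subset\Omega$ be relatively closed with $\Ha^\beta(E)=0$. Then every $\alpha$-H\"older continuous $K$-quasiregular mapping $f:\Omega\setminus E\to\He$ has a $K$-quasiregular extension to $\Omega$.
\end{thm}

For now $\varepsilon\in(0,1)$ is arbitrary, and the constants implicit in $\lesssim$ depend only on $n$. Since $\beta<Q$, we have $|E|=0$. The statement is local, so after composing with similarities we may assume that $\overline{B(0,5)}\subset\Omega$ and that \eqref{holder} holds with $C=1$. We must extend $f$ to $B(0,2)$. Outside $B(0,5)$ we redefine $f$ to be constant, equal to one of its values in that ball. Then, off $E$,
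\begin{equation}\label{apriori}
d(f(p),f(q))\le10\quad\text{always},\qquad d(f(p),f(q))\le10\,d(p,q)^\alpha\quad\text{if }\|p\|<4 .
\end{equation}

Cover $E\cap\overline{B(0,3)}$ by finitely many balls $B_i=B(p_i,r_i)$, $1\le i<N$, centred on that set. We take the radii $r_1\le r_2\le\dots\le\frac14$ to be powers of $2$. The sum $\sum_{i<N}r_i^\beta$ can be made as small as we like. By passing to separated subfamilies and doubling the radii, we may also assume that the balls $2B_i$ of any one radius have bounded overlap. Put
$$h_1=\sum_{i<N}r_i^{\alpha-1}\one_{2B_i},\qquad h=h_1+\one_{B(0,7)} .$$
At each point, $h_1$ is at most $C(n,\alpha)$ times the largest term in the sum. Since $Q+(\alpha-1)(Q-\varepsilon)=\beta$,
\begin{equation}\label{hsmall}
\int h_1^{Q-\varepsilon}\le C(n,\alpha)\sum_{i<N}r_i^\beta .
\end{equation}

We treat the exterior of $B(0,3)$ as one more hole. Set $t_i(p)=d(p,p_i)/r_i$ for $i<N$, and $t_N(p)=4-\|p\|$, $r_N=1$. Each $t_i$ is $(1/r_i)$-Lipschitz. For $1\le\tau\le2$, the sets
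$$U_\tau=\{p:\ t_i(p)\ge\tau\ \text{ for all }i\le N\}$$
are compact subsets of $\overline{B(0,3)}\setminus E$, and they decrease as $\tau$ grows. Given $\tau\ge1$ and $\eta>0$ with $\tau+2\eta\le2$, define
$$g=|Df|\,\one_{U_\tau}+h/\eta,\qquad G=\big(\M((\M g)^2)\big)^{1/2},$$
where $\M$ is the uncentred maximal operator. The function $G$ is lower semicontinuous, $G\ge g$ almost everywhere, and $G\ge1/\eta$ on $B(0,7)$. Let also
$$e(p)=\max\{r_i^\alpha:\ t_i(p)<\tau+\eta\},\qquad\max\emptyset=0,$$
$$\omega(p,r)=\inf_{w\in\He}\Big(\frac1{|B(p,r)|}\int_{B(p,r)}d(w,f)^2\Big)^{1/2}.$$
We need two lemmas. The first says that $G$ controls the oscillation of $f$, even across the holes.

\begin{lemma}\label{poincare}
\begin{enumerate}
\item[(a)] For each $w\in\He$ there is a real function $u_w\in W^{1,Q}_{loc}(\He)$ with $|\nabla u_w|\lesssim g$ and $|u_w-d(w,f)|\lesssim e$ almost everywhere.
\item[(b)] If $p\in U_{\tau+2\eta}$ and $r>0$, then $\omega(p,r)\lesssim r\,G(p)$.
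\end{enumerate}
\end{lemma}

\begin{proof}
(a) We fill in the holes one at a time, beginning with the smallest. Let $u^0=d(w,f)$. Let $c_i$ be a value of $u^0$ on $B_i\setminus E$ if $i<N$, and any value of $u^0$ if $i=N$. Put
$$\varphi_i=\min\{1,(t_i-\tau)_+/\eta\},\qquad u^i=\varphi_iu^{i-1}+(1-\varphi_i)c_i,\qquad u_w=u^N .$$
Then $u_w$ is the sum of $u^0\prod_i\varphi_i$ and a Lipschitz function. The product is supported in $U_\tau$, so $u_w\in W^{1,Q}_{loc}(\He)$.

The number $u^i(p)$ is a convex combination of $u^0(p)$ and of those $c_j$, $j\le i$, for which $t_j(p)<\tau+\eta$. For such $j$ we have $|c_j-u^0(p)|\lesssim r_j^\alpha$ by \eqref{apriori}. This gives $|u_w-u^0|\lesssim e$. Since the radii are nondecreasing, it also gives $|u^{i-1}-c_i|\lesssim r_i^\alpha$ where $t_i<\tau+\eta$. Hence, almost everywhere,
$$|\nabla u^i|\le\varphi_i|\nabla u^{i-1}|+C\,r_i^\alpha|\nabla\varphi_i| .$$
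Induction yields $|\nabla u_w|\le|Df|\one_{U_\tau}+Ch/\eta$.

(b) The Poincar\'e inequality of $\He$ implies the pointwise estimate
$$|u_w(q)-u_w(q')|\lesssim d(q,q')\big(\M g(q)+\M g(q')\big)$$
for $q,q'$ outside a null set \cite{HK}. Letting $w$ tend to $f(q)$ within a countable dense set, we obtain, again outside a null set,
\begin{equation}\label{pointwise}
d(f(q),f(q'))\lesssim d(q,q')\big(\M g(q)+\M g(q')\big)+e(q)+e(q').
\end{equation}
If $r\ge\eta$, then $\omega(p,r)\le10\le10\,rG(p)$. Suppose that $r<\eta$, $q\in B(p,r)$ and $t_i(q)<\tau+\eta$. Since $t_i(p)\ge\tau+2\eta$, we have $\eta r_i<r$. Thus $i<N$, $q\in2B_i$, and $r_i^\alpha\le r\,h(q)/\eta$. So $e\le rg$ on $B(p,r)$. Now square \eqref{pointwise} and average over $q,q'\in B(p,r)$.
\end{proof}

\begin{lemma}\label{truncation}
Let $\tau+3\eta\le\sigma\le2$ and $Y=U_{\sigma-\eta}\setminus U_\sigma$. For every $\lambda>0$,
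\begin{equation}\label{level}
\int_{U_\sigma\cap\{G\le\lambda\}}J_f\ \lesssim\ \lambda^Q\,|\{G>\lambda\}|+\int_{\{G\le\lambda\}}\Big(G^Q\one_Y+(h/\eta)^Q\Big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the compact set $A=U_\sigma\cap\{G\le\lambda\}$ is not empty. Fix a smooth $\chi\ge0$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $0<\delta<1$ put
$$r(q)=\tfrac1{10}\max\{\delta,\dist(q,A)\},\qquad k(p,q)=\chi\Big(\frac{d(p,q)}{r(q)}\Big),$$
$$F(p)=\frac{\int k(p,q)f(q)\,dq}{\int k(p,q)\,dq},$$
where $f$ is averaged as a map into $\R^{2n+1}$. The kernel $k(p,\cdot)$ equals $1$ on $B(p,r(p)/4)$. It is supported in $B(p,2r(p))$, where $r(q)\approx r(p)$. The map $F$ is smooth, and it is constant outside $B(0,6)$. It need not be contact, but its Euclidean Jacobian satisfies
\begin{equation}\label{null}
\int_\He J_F=0 .
\end{equation}

We claim that
\begin{equation}\label{jac}
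|J_F(p)|\lesssim\Big(\frac{\omega(p,2r(p))}{r(p)}\Big)^Q .
\end{equation}
A similarity of ratio $\rho$ is an affine map of $\R^{2n+1}$ with determinant $\rho^Q$. So the averaging commutes with similarities in the source and in the target, and both sides of \eqref{jac} transform in the same way. It is then enough to show that $|J_F(0)|\lesssim1$ when $r(0)=1$ and the mean of $\|f\|^2$ over $B(0,2)$ is at most $1$. In that case all the coordinates of $f$ are bounded in $L^1(B(0,2))$, so the first derivatives of $F$ at $0$ are bounded. This proves \eqref{jac}.

We deduce three bounds for $J_F$.
\begin{enumerate}
\item[(1)] {\bf At any point $p$.} If $a\in A$ is nearest to $p$, then $B(p,2r(p))\subset B(a,12r(p))$. By Lemma \ref{poincare}(b) at $a$, we get $|J_F(p)|\lesssim\lambda^Q$.
\item[(2)] {\bf For $p\in Y$.} Lemma \ref{poincare}(b) applies at $p$ itself, so $|J_F(p)|\lesssim G(p)^Q$.
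\item[(3)] {\bf For $p\notin U_{\sigma-\eta}$.} Here $t_i(p)<\sigma-\eta$ for some $i$, so $r(p)\ge\eta r_i/10$. By \eqref{apriori}, $\omega(p,2r(p))$ is $\lesssim r(p)^\alpha$ if $i<N$, and $\lesssim1$ if $i=N$. As $J_F=0$ outside $B(0,7)$, in both cases $|J_F(p)|\lesssim(h(p)/\eta)^Q$.
\end{enumerate}
A point outside $A$ either has $G>\lambda$, or falls under (2) or (3). By \eqref{null}, $\int_AJ_F$ is therefore bounded by a constant times the right side of \eqref{level}, uniformly in $\delta$.

It remains to let $\delta\to0$. Let $p\in A$ be a point where $f$ has a Pansu differential $L$. Near $p$, the map $F$ is the mollification of $f$ at the constant scale $\rho=\delta/10$. The maps $q\mapsto\delta_{1/\rho}\big(f(p)^{-1}f(p\,\delta_\rho q)\big)$ converge locally uniformly to $L$. So their mollifications at scale $1$ converge in $C^1$ to the mollification of $L$. The latter is $L$ itself, because $q'\mapsto L(qq')$ is affine and $\chi(\|q'\|)$ is even. Thus $J_F(p)\to\det L=J_f(p)$ for almost every $p\in A$. By (1) and dominated convergence, $\int_AJ_F\to\int_AJ_f$.
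\end{proof}

\begin{proof}[Proof of Theorem \ref{removable}]
Fix $\lambda_0\ge1$, and put
$$\psi(\lambda)=\min\{1,(\lambda_0/\lambda)^\varepsilon\},\qquad\Theta(\lambda)=\lambda^Q\psi(\lambda),\qquad I(\tau)=\int_{U_\tau}\Theta(|Df|).$$
Note that $I(1)<\infty$, since $U_1$ is a compact subset of $\Omega\setminus E$. As $Q\ge4$, the function $\Theta(\lambda)/\lambda^3$ is nondecreasing. Also $\Theta(\lambda)/\lambda^Q$ is nonincreasing.

The sublinear operator $g\mapsto G$ is bounded on $L^{5/2}$, and has norm $1$ on $L^\infty$. Hence $|\{G>\lambda\}|\lesssim\lambda^{-5/2}\int_{\{g>\lambda/2\}}g^{5/2}$. Integrating against $\Theta'(\lambda)\le Q\,\Theta(\lambda)/\lambda$, we get
\begin{equation}\label{maximal}
\int\Theta(G)\lesssim\int\Theta(g)\lesssim I(\tau)+\eta^{-Q}\int\Theta(h).
\end{equation}

Now multiply \eqref{level} by $-\psi'(\lambda)$ and integrate over $\lambda>0$. We have
$$\int_G^\infty(-\psi')\,d\lambda=\psi(G),\qquad\int_0^G\lambda^Q(-\psi')\,d\lambda\le\varepsilon\,\Theta(G),$$
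and $\psi(G)\le\psi(h/\eta)$ almost everywhere. Using \eqref{qr}, we obtain
\begin{equation}\label{weighted}
\int_{U_\sigma}|Df|^Q\psi(G)\lesssim K\Big(\varepsilon\int\Theta(G)+\int_Y\Theta(G)+\eta^{-Q}\int\Theta(h)\Big).
\end{equation}
The same bound holds for $I(\sigma)$, because
$$\Theta(a)\le2a^Q\psi(G)+\varepsilon\,\Theta(G)\qquad\text{for }0\le a\le G .$$
Indeed, $\Theta(a)\le\varepsilon^3\Theta(G)$ if $a\le\varepsilon G$, and otherwise $\psi(a)\le\varepsilon^{-\varepsilon}\psi(G)\le2\psi(G)$.

Let $1\le\tau<\tau'\le2$. Take $m=\lceil1/\varepsilon\rceil$ and $\eta=(\tau'-\tau)/(m+2)$. The $m$ values $\sigma=\tau+3\eta,\dots,\tau+(m+2)\eta$ give disjoint sets $Y$. For one of them, $\int_Y\Theta(G)\le\varepsilon\int\Theta(G)$. Since $I(\tau')\le I(\sigma)$, \eqref{maximal} and \eqref{weighted} give
$$I(\tau')\le C_2K\varepsilon\,I(\tau)+\frac{C(n,K,\varepsilon)}{(\tau'-\tau)^Q}\int\Theta(h),$$
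with $C_2=C_2(n)\ge1$. We now fix $c=2^{-Q-1}/C_2$ and $\varepsilon=c/K$. For $\tau_j=1+2^{-j}$ the last inequality reads
$$I(\tau_j)\le2^{-Q-1}I(\tau_{j+1})+C(n,K)\,2^{jQ}\int\Theta(h).$$
We iterate it, using $I(\tau_j)\le I(1)<\infty$, and then apply \eqref{hsmall}. The result is
$$I(2)\le C(n,K)\int\Theta(h)\le C(n,K)+C(n,K,\alpha)\,\lambda_0^\varepsilon\sum_{i<N}r_i^\beta .$$

Take a sequence of covers with $\sum_{i<N}r_i^\beta\to0$. Then $|B(0,2)\setminus U_2|\to0$, and Fatou's lemma gives $\int_{B(0,2)}\Theta(|Df|)\le C(n,K)$. Letting $\lambda_0\to\infty$, we conclude that $|Df|\in L^Q(B(0,2))$.

Finally, apply Lemma \ref{poincare}(a) to the same covers, with $\tau=1$ and $\eta=\frac12$. In $B(0,2)$ the functions $u_w$ converge to $d(w,f)$ in $L^1$. They satisfy $|\nabla u_w|\lesssim|Df|+1+h_1$, and $h_1\to0$ in $L^{Q-\varepsilon}$. So $d(w,f)$ has a weak horizontal gradient in all of $B(0,2)$, bounded by $C(|Df|+1)$ independently of $w$. Thus $f\in W^{1,Q}_{loc}(B(0,2))$, and \eqref{qr} holds there because $|E|=0$. The continuous representative of $f$ is the desired extension.
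\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

Suppose that $\dim(E)\le Q\alpha$. For every $K$, the index $\beta$ of Theorem \ref{removable} is strictly larger than $Q\alpha$, so $\Ha^\beta(E)=0$. Hence $E$ is removable.

Suppose instead that $\dim(E)>Q\alpha$. Choose $\gamma$ with $\alpha<\gamma<\dim(E)/Q$, and let $f$ be given by Theorem \ref{nonremovable}. Being bounded and $\gamma$-H\"older continuous, $f$ satisfies \eqref{holder}. Its restriction to $\He\setminus E$ is quasiregular and has no quasiregular extension, so $E$ is not removable. \qed

\medskip
As a special case we obtain the Heisenberg counterpart of Rickman's examples, in every dimension.

\begin{cor}
For every $n\ge1$ and $\lambda\in(0,1)$ there is a Cantor set $E\subset\He^n$ of dimension $\lambda$ which is not removable for bounded $K$-quasiregular mappings, for some $K=K(n,\lambda)$. Any such $K$ satisfies $K\ge c(n)/\lambda$.
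\end{cor}

\begin{proof}
On the $x_1$-axis the metric $d$ is Euclidean, so this axis contains a Cantor set of dimension $\lambda$. Apply Theorem \ref{nonremovable} with $\gamma=\lambda/(2Q)$. The lower bound for $K$ is Theorem \ref{removable} with $\alpha=0$.
\end{proof}

\end{document}
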